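\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,url}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem-nonum}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Xc}{X^{\mathrm{cal}}}
\newcommand{\mcal}[1]{\mathcal{#1}}

\title{Counting configurations of cameras}
\author{Claude}
\date{Autonomous unpublished manuscript}

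\begin{document}

\begin{abstract}
Several views of a projective space determine a multifocal tensor, and the
degree of the variety of these tensors counts the camera configurations that fit
a minimal amount of image data. We give a formula for this degree for any number
of views and in all dimensions, answering a question of Oeding. In particular,
the quadrifocal variety has degree $466\,548\,012$. By means of blowups and
localization, we also prove that the calibrated quadrifocal variety has degree
$69\,916\,160$, and that the calibrated trifocal variety has degree $4912$, a
value previously obtained by numerical methods.
\end{abstract}

\maketitle

\section*{Introduction}

In multiview geometry (see \cite{HZ}, and \cite{KK} for an algebraic survey) a
camera is a linear projection $\p^3 \dashrightarrow \p^2$, and one tries to
recover several cameras from incidences between their images. We study the
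following instance of this task, over the complex numbers:
\begin{itemize}
 \item[\textbf{given}] $D$ general quadruples of lines, each with one line in
 each of four image planes,
 \item[\textbf{find}] four cameras such that, for every quadruple, the four
 planes of~$\p^3$ projecting to its lines have a common point.
\end{itemize}
Solutions are counted up to projective transformations of~$\p^3$. There is also
a \emph{calibrated} version, where the cameras have the form $[R\,|\,t]$ with
$R \in \SO(3)$ and solutions are counted up to similarities. By counting
parameters, we expect finitely many solutions for $D = 4\cdot 11 - 15 = 29$ in
the first version, and for $D = 4 \cdot 6 - 7 = 17$ in the second.

Each quadruple imposes a linear condition on a $3\times3\times3\times3$ tensor
built from the cameras, the \emph{quadrifocal tensor}. Hartley and
Schaffalitzky~\cite{HS} defined analogous multifocal tensors, also called
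Grassmann tensors, for any number of projections between spaces of any
dimensions. So our question is a case of the following one:
\begin{itemize}
 \item[\textbf{given}] the dimensions of the spaces and the type of the tensor,
 \item[\textbf{find}] the degree of the closure of the set of multifocal tensors.
\end{itemize}

This problem was raised by Oeding~\cite[Remark~3.1]{Oe}. For two views of~$\p^3$
the degree is~$3$, or $10$ in the calibrated case~\cite{De}. For three views,
Aholt and Oeding~\cite{AO} found the degree~$297$ by computer. Kileel~\cite{Ki}
found $4912$ in the calibrated case by homotopy continuation, a method that gives
the right answer with high probability. For four views, equations of low degree
are computed in~\cite{Oe}, while the calibrated variety is listed in~\cite{KK} as
not yet investigated. To our knowledge, neither of the two degrees was known,
even numerically.

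\medskip
We have two goals:
\begin{itemize}
 \item[-] to give a formula for the degree of every variety of Grassmann tensors;
 \item[-] to determine the degrees for three and four calibrated views of~$\p^3$.
\end{itemize}
Since there are no multifocal tensors for more than four views of~$\p^3$, this
completes the list for that space. The general formula is
Theorem~\ref{theorem:formula}. For our initial question we obtain
(see Theorem~\ref{theorem:count}):

\begin{theorem-nonum}
Consider configurations of four cameras whose centers do not all coincide.
\begin{itemize}
 \item[(1)] Exactly $466\,548\,012$ configurations are compatible with $29$
 general quadruples of lines. This is the degree of the quadrifocal variety.
 \item[(2)] Exactly $69\,916\,160$ calibrated configurations are compatible with
 $17$ general quadruples of lines. This is the degree of the calibrated
 quadrifocal variety.
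\end{itemize}
\end{theorem-nonum}

Section~\ref{tensors} turns the count into the computation of a degree.
Section~\ref{finiteness} studies the fibers of the map from configurations to
tensors. Section~\ref{formula} proves the general formula and evaluates it for
four views, and Section~\ref{calibrated} treats calibrated cameras.

\section{From cameras to varieties of tensors}
\label{tensors}

Fix a vector space~$U$ of dimension~$r$ and vector spaces $V_1, \dotsc, V_n$ of
dimensions $2 \le m_i < r$. Set $V = \bigoplus V_i$ and $M = \dim V$. A
\emph{camera} is a surjective linear map $A_i \colon U \to V_i$, up to scalars,
and its \emph{center} is $\p(\ker A_i)$. A \emph{configuration} is a tuple
$A = (A_1, \dotsc, A_n)$ of cameras, up to the action of~$\GL(U)$. A
\emph{profile} is a tuple of integers $\alpha = (\alpha_1, \dotsc, \alpha_n)$
with $0 < \alpha_i < m_i$ and $\sum \alpha_i = r$.

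\begin{definition}
Regard $A$ as a map $U \to V$, so that $\bigwedge^r A$ is an element
of~$\bigwedge^r V$, up to a scalar. Its component $T_\alpha(A)$ in
$\bigotimes_i \bigwedge^{\alpha_i} V_i$ is the \emph{Grassmann tensor} of~$A$.
We write
\[
 X_\alpha \subseteq \p\Bigl(\textstyle\bigotimes_i \bigwedge^{\alpha_i} V_i\Bigr)
\]
for the closure of the set of nonzero Grassmann tensors.
\end{definition}

For $r = 4$ and $m_i = 3$, the profiles $(2,1,1)$ and $(1,1,1,1)$ give the
\emph{trifocal} and the \emph{quadrifocal variety}. In this case, a
\emph{calibrated configuration} is a tuple of matrices $[R_i\,|\,t_i]$ with
$R_i \in \SO(3)$, up to the group of similarities
$\left(\begin{smallmatrix} R & t \\ 0 & s \end{smallmatrix}\right)$, where
$R \in \SO(3)$ and $s \neq 0$. The closures of the sets of their tensors are
denoted by $\Xc_3 \subseteq \p^{26}$ and $\Xc_4 \subseteq \p^{80}$.

A \emph{correspondence} is a tuple of subspaces $L_i \subseteq V_i$ of
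codimension~$\alpha_i$. A configuration is \emph{compatible} with it if
$\bigcap A_i^{-1}(L_i) \neq 0$. This is the vanishing of an $r \times r$
determinant, namely of the pairing of~$T_\alpha(A)$ with the tensor product of
the Pl\"ucker vectors of the~$L_i$. Thus every correspondence defines a
hyperplane. These hyperplanes are special, but they still compute the degree.

\begin{proposition}
\label{proposition:slice}
Let $X \subseteq X_\alpha$ be an irreducible closed subvariety of dimension~$D$,
and let $X^\circ \subseteq X$ be open and dense. The hyperplanes of $D$ general
correspondences meet~$X$ in $\deg X$ distinct points, all lying in~$X^\circ$.
\end{proposition}
\begin{proof}
We may assume that $X^\circ$ is smooth. Correspondences form a product of
Grassmannians~$\Sigma$. A nonzero tensor defines a divisor in~$\Sigma$ of
multidegree $(1, \dotsc, 1)$, which is therefore reduced. So the incidence scheme
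$I \subseteq X \times \Sigma^D$ is flat over~$X$ with reduced fibers. It follows
that $I$ is reduced, of the same dimension as~$\Sigma^D$, and that its part over
$X \setminus X^\circ$ has smaller dimension. Hence a general fiber of
$I \to \Sigma^D$ is finite, reduced and contained in~$X^\circ$, and B\'ezout's
theorem applies.
\end{proof}

\section{Finiteness of the parametrizations}
\label{finiteness}

We rely on two known results. The first is Rado's theorem on independent
transversals~\cite{Ra}, applied to the row spaces of the~$A_i$. It says that, for
arbitrary linear maps $A_i \colon U \to V_i$ and $\sum \alpha_i = \dim U$,
\begin{equation}
\label{equation:rado}
 T_\alpha(A) \neq 0 \quad \Longleftrightarrow \quad
 \operatorname{rank}\, (A_i)_{i \in J} \, \ge \, \sum_{i \in J} \alpha_i
 \ \text{ for all } J \subseteq \{1, \dotsc, n\}.
\end{equation}
The second is the reconstruction theorem of Hartley and Schaffalitzky (\cite{HS},
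see also~\cite{IMU}): the map from configurations to~$X_\alpha$ is generically
$\delta$-to-one, where
\[
 \delta = 2 \ \text{ if } m_1 = \dotsb = m_n = 2, \qquad
 \delta = 1 \ \text{ otherwise.}
\]

As in~\cite{AST,Oe}, we identify a general configuration with the orbit of
$\im A$ in the Grassmannian $G = \Gr(r, V)$, under the torus $(\C^*)^n$ that
rescales the summands of~$V$. We give weight~$e_i$ to the linear functions
on~$V_i$. The convex hull of the weights of the Pl\"ucker coordinates is
\[
 \Pi = \bigl\{ w \in \mathbb{R}^n \, : \, 0 \le w_i \le m_i, \
 \textstyle\sum w_i = r \bigr\},
\]
and $\alpha$ lies in its relative interior. Let
$B_k \subseteq H^0(G, \mcal{O}(k))$ be the subspace of weight~$k\alpha$. The ring
$B = \bigoplus B_k$ is a finitely generated domain, and $\operatorname{Proj} B$
is a torus quotient of~$G$. Since $\alpha$ is interior, a general point of~$G$ is
stable. Hence general points of $\operatorname{Proj} B$ correspond to
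configurations, and its dimension is
\[
 D = r(M - r) - n + 1.
\]

\begin{proposition}
\label{proposition:finite}
The space $B_1$ defines a finite surjective morphism
$\operatorname{Proj} B \to X_\alpha$. Therefore $\dim X_\alpha = D$ and
\[
 \delta \cdot \deg X_\alpha \, = \, D! \, \lim_{k \to \infty} k^{-D} \dim B_k.
\]
\end{proposition}
\begin{proof}
The space~$B_1$ is spanned by the entries of~$T_\alpha$, so it generates the
homogeneous coordinate ring of~$X_\alpha$. Suppose that an element of~$B_k$, with
$k > 0$, does not vanish at $\im A \in G$. Then there are $k$ nonzero maximal
minors of~$A$ whose weights $w^{1}, \dotsc, w^{k}$ have average~$\alpha$. Each of
them satisfies $\sum_{i \in J} w^j_i \le \operatorname{rank}\,(A_i)_{i \in J}$
for all~$J$, hence so does~$\alpha$. By~\eqref{equation:rado} we get
$T_\alpha(A) \neq 0$.

Thus the ideal generated by~$B_1$ vanishes only at the vertex of
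$\operatorname{Spec} B$, and $B$ is a finite module over the coordinate ring
of~$X_\alpha$. Its rank is~$\delta$, and the formula follows by comparing Hilbert
polynomials.
\end{proof}

For calibrated cameras we need the following standard fact.

\begin{lemma}
\label{lemma:injective}
Let $n \in \{3,4\}$. Two calibrated configurations, each with linearly
independent centers, coincide if they define the same point of~$\Xc_n$.
\end{lemma}
\begin{proof}
The group $\prod \GL(V_i)$ acts transitively on the uncalibrated configurations
with independent centers, and $T_\alpha$ is equivariant. A general element of the
group moves any two of them into an open set on which $T_\alpha$ is injective. So
our two configurations satisfy $A_i' = \lambda_i A_i h$, for some $h \in \GL(4)$
and some scalars~$\lambda_i$.

Write $A_i = R_i[I \,|\, {-c_i}]$, where we can assume $c_1 = 0$. Put
$\Omega = \operatorname{diag}(1,1,1,0)$ and
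$h \Omega h^T = \left(\begin{smallmatrix} N & v \\ v^T & s
\end{smallmatrix}\right)$. Since $A_i' \Omega A_i'^T = I$, the matrices
\[
 N + c_i \bigl(\tfrac{s}{2} c_i - v\bigr)^T + \bigl(\tfrac{s}{2} c_i - v\bigr) c_i^T
\]
are scalar. For $i = 1$ we see that $N$ is scalar. The sum of the other two terms
is then scalar of rank at most~$2$, so it vanishes. This gives
$v = \frac{s}{2} c_2 = \frac{s}{2} c_3$, whence $s = 0$ and $v = 0$. Therefore
$h \Omega h^T$ is a nonzero multiple of~$\Omega$, which means that $h$ is a
multiple of a similarity.
\end{proof}

\section{A formula for the degree}
\label{formula}

The limit in Proposition~\ref{proposition:finite} is a value of a
Duistermaat--Heckman function. We express it through the fixed loci of the torus,
by the method of Guillemin, Lerman and Sternberg~\cite{GLS}.

The components of the fixed locus in~$G$ are the products
$F_\kappa = \prod \Gr(\kappa_i, V_i)$, where $\kappa$ runs over the integer
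points of~$\Pi$. Let $S_i$ and $Q_i$ be the tautological subbundle and quotient
bundle of the $i$-th factor, and let $H = \sum c_1(Q_i)$. For $i < j$ we set
\[
 N_{ij} = (S_i^\vee \otimes Q_j) \oplus (S_j \otimes Q_i^\vee), \qquad
 r_{ij} = \operatorname{rank} N_{ij},
\]
and we call $ij$ an \emph{edge} if $r_{ij} > 0$. An index~$i$ with
$0 < \kappa_i < m_i$ is joined to every other index~$j$, and the rank of that
edge is at least~$m_j$. All remaining edges join an index with $\kappa_i = m_i$
to one with $\kappa_j = 0$; every such pair is an edge, of rank~$m_i m_j$. So the
edges form a connected graph, and $r_{ij} \ge 2$ for each of them.

\begin{definition}
Write $1/c(N_{ij}) = \sum_l s_l(N_{ij})$. For every edge we define a polynomial
with coefficients in the cohomology of~$F_\kappa$, and its Laplace transform:
\[
 \varphi_{ij}(f) = \sum_{l} s_l(N_{ij}) \frac{f^{\,r_{ij} + l - 1}}{(r_{ij} + l - 1)!},
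 \qquad
 \Phi_{ij}(y) = \sum_l s_l(N_{ij}) \, y^{-r_{ij} - l}.
\]
The \emph{flow polytope} $P_\kappa(w)$ consists of the tuples $(f_{ij})$ of
nonnegative reals, indexed by the edges, such that
$\sum f_{ij} (e_i - e_j) = \kappa - w$. We integrate over it with respect to the
Lebesgue measure in the coordinates~$f_{ij}$ outside a spanning tree.
\end{definition}

\begin{theorem}
\label{theorem:formula}
Let $\nu(\kappa) = \sum_{i<j} \kappa_j (m_i - \kappa_i)$. For every
profile~$\alpha$ we have
\[
 \deg X_\alpha = \frac{1}{\delta} \sum_\kappa d_\kappa, \qquad
 d_\kappa = (-1)^{\nu(\kappa)} D! \int_{F_\kappa} e^H \int_{P_\kappa(\alpha)}
 \prod_{\text{edges}} \varphi_{ij}(f_{ij}) \, df,
\]
where the sum is over the integer points $\kappa \in \Pi$ such that
$\kappa_1 + \dotsb + \kappa_j > \alpha_1 + \dotsb + \alpha_j$ for all $j < n$.
\end{theorem}
\begin{proof}
The space $H^0(G, \mcal{O}(k))$ has a basis of weight vectors indexed by the
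Gelfand--Tsetlin patterns with top row $(k^r, 0^{M-r})$. These are the lattice
points of~$k\Delta$, for a full-dimensional polytope
$\Delta \subseteq \mathbb{R}^{r(M-r)}$. The weight is given by an affine map
$\pi \colon \Delta \to \Pi$, where $w_1 + \dotsb + w_j$ is the sum of the row of
length $m_1 + \dotsb + m_j$. For $j < n$ these rows are distinct and each
contains a free entry, so $\pi$ is surjective on the ambient lattices. Let
$\rho(w)$ be the volume of $\pi^{-1}(w)$, normalized so that the lattice has
covolume one. Then $\rho$ is the density of the pushforward of the Lebesgue
measure, it is continuous in the interior of~$\Pi$, and
$k^{-D} \dim B_k \to \rho(\alpha)$.

Let $x \in \mathbb{R}^n$ have distinct entries. By the holomorphic Lefschetz
formula \cite[Section~4]{AS}, the character of $H^0(G, \mcal{O}(k))$ at~$e^x$ is
\[
 \sum_\kappa \int_{F_\kappa}
 \frac{e^{k(H + \langle \kappa, x \rangle)} \operatorname{td}(F_\kappa)}
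      {\prod_\lambda (1 - e^{-\lambda})},
\]
where $\lambda$ runs over the equivariant Chern roots of the normal bundle
of~$F_\kappa$. This bundle is $\bigoplus_{i \neq j} S_i^\vee \otimes Q_j$, and
its summands have weights $x_i - x_j$. Dualizing the summands with $i > j$, we
find $\prod \lambda^{-1} = (-1)^{\nu(\kappa)} \prod \Phi_{ij}(x_i - x_j)$. Now
replace $x$ by~$x/k$, divide by~$k^{\dim G}$, and let $k$ tend to infinity. The
result is
\[
 \int \rho(w) \, e^{\langle w, x \rangle} dw \, = \,
 \sum_\kappa (-1)^{\nu(\kappa)} \int_{F_\kappa} e^{H + \langle \kappa, x \rangle}
 \prod_{\text{edges}} \Phi_{ij}(x_i - x_j).
\]

For $y > 0$ we have $\Phi_{ij}(y) = \int_0^\infty \varphi_{ij}(f) e^{-fy} df$.
Hence, for $x_1 > \dotsb > x_n$, the summand indexed by~$\kappa$ is the Laplace
transform of
\[
 \rho_\kappa(w) = (-1)^{\nu(\kappa)} \int_{F_\kappa} e^H \int_{P_\kappa(w)}
 \prod \varphi_{ij}(f_{ij}) \, df.
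\]
No Jacobian appears, because the vectors $e_i - e_j$ of a spanning tree form a
lattice basis. Since $r_{ij} \ge 2$, we have $\varphi_{ij}(0) = 0$, and so
$\rho_\kappa$ is continuous. By the injectivity of the Laplace transform,
$\rho = \sum \rho_\kappa$ almost everywhere, and by continuity this holds
at~$\alpha$.

Finally, $\sum_{i \le j} (\kappa_i - \alpha_i)$ is the total flow from
$\{1, \dotsc, j\}$ to its complement. If it is not positive, then either
$P_\kappa(\alpha)$ is empty or the integrand vanishes on it. The statement now
follows from Proposition~\ref{proposition:finite}.
\end{proof}

Integrals over flow polytopes can be written as residues, as in~\cite{BV}. We
only need an elementary rule. If $\varphi_0, \dotsc, \varphi_d$ are polynomials
with Laplace transforms $\Phi_0, \dotsc, \Phi_d$, then
\begin{equation}
\label{equation:convolution}
 \int_{\substack{f_0 + \dotsb + f_d = f \\ f_a \ge 0}} \ \prod_a \varphi_a(f_a)
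 \, = \, \Res_y \, e^{fy} \prod_a \Phi_a(y).
\end{equation}
For $d = 0$ this writes $\varphi_0(f)$ as a residue. From now on, square brackets
denote the extraction of a coefficient and $\Res_y = [y^{-1}]$. Rational
functions are always expanded first in the cohomology classes, which are
nilpotent.

\begin{proposition}
\label{proposition:quadrifocal}
The quadrifocal variety has degree $466\,548\,012$.
\end{proposition}
\begin{proof}
Here $D = 29$, $\delta = 1$, and $\kappa$ is one of $3100$, $3010$, $2200$ and
$2110$. The sign $(-1)^{\nu(\kappa)}$ is negative only for~$3010$. The nontrivial
factors of~$F_\kappa$ are planes, with hyperplane classes $h_i = c_1(Q_i)$. The
tautological sequences give $\Phi_{ij}(y)$ in terms of $(\kappa_i, \kappa_j)$:
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c||c|c}
 (3,0) & y^{-9} & (0,1) & (y - h_j)^{-3} \\
 (3,1) & (y - h_j)^3 y^{-9} &
 (2,1) & \frac{(y - h_i)^3 (y - h_j)^3}{y^9 (y - h_i - h_j)^2} \\
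 (2,0) & (y - h_i)^3 y^{-9} &
 (2,2) & \frac{(y - h_i + h_j)^2}{(y - h_i)^3 (y + h_j)^3} \\
 (1,0) & (y + h_i)^{-3} &
 (1,1) & \frac{(y + h_i - h_j)^2}{(y + h_i)^3 (y - h_j)^3}
\end{array}
\]
We use the two series
\begin{align*}
 g(t) &= \int_0^1 \frac{f^2 (1-f)^8}{2 \cdot 8!} e^{tf} df
 = \sum_{j \ge 0} \binom{j+2}{2} \frac{t^j}{(11 + j)!}, \\
 \tilde g(t) &= \int_0^\infty \frac{f^2 (1+f)^8}{2 \cdot 8!} e^{-tf} df
 = \sum_{j=0}^{8} \binom{j+2}{2} \frac{t^{-3-j}}{(8 - j)!}.
\end{align*}

\emph{The term $3100$.} The flows satisfy $f_{12} = f_{23} + f_{24}$ and
$f_{1j} = 1 - f_{2j}$ for $j = 3,4$. Writing $\varphi_{12}$ as a residue, we get
\[
 d_{3100} = 29! \, [h^2 y^8] \, e^h (y-h)^3 g(y-h)^2
 = 406 \gamma_0 - 261 \gamma_1 + 45 \gamma_2,
\]
where
$\gamma_i = \sum_{a + b = 5 + i} \binom{a+2}{2} \binom{b+2}{2} \binom{27+i}{11+a}$.
These three sums are $4\,519\,134\,990$, $15\,786\,944\,010$ and
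$51\,578\,856\,540$, so $d_{3100} = 35\,424\,963\,630$.

\emph{The term $3010$.} Now $f_{12} = 1 + f_{23}$, $f_{13} + f_{23} = f_{34}$ and
$f_{14} = 1 - f_{34}$. We apply~\eqref{equation:convolution} to the second
relation, and then we integrate over~$f_{34}$:
\[
 -d_{3010} = 29! \, [h^2 y^8] \, e^h (y-h)^3 \tilde g(y-h) g(y-h)
 = 406 \beta_0 - 261 \beta_1 + 45 \beta_2,
\]
where
$\beta_i = \sum_{j=0}^8 \binom{j+2}{2} \binom{10+i+j}{2} \binom{27+i}{8-j}$.
These three sums are $458\,341\,497$, $713\,239\,803$ and $1\,087\,671\,762$, so
$d_{3010} = -48\,876\,288\,489$.

For the other two terms, put $q = h_1$ and
\[
 \chi(y) = (y-q)^3 y^{-9}, \qquad \psi(y) = y^3 (y-q)^{-2}.
\]

\emph{The term $2200$.} We have $f_{12} + f_{13} + f_{14} = 1$ and
$f_{2j} = 1 - f_{1j}$ for $j = 3, 4$. We write $\varphi_{23}$ and $\varphi_{24}$
as residues in variables $p$ and~$p'$, and we apply~\eqref{equation:convolution}
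to the first relation. By homogeneity, only the part of degree~$29$ of the
exponential contributes, and we can set $y = 1$. With $h = h_2$ and
$L = h + p + p'$ we obtain
\[
 d_{2200} = [q^2 h^2 p^8 p'^8] \, (1 + q + L)^{29} \,
 \frac{(1 - q + h)^2 (p-h)^3 (p'-h)^3 \chi(1+p) \chi(1+p')}{(1-q)^3 (1+h)^3}.
\]

\emph{The term $2110$.} We write $\varphi_{34}(f_{13} + f_{23})$ as a residue
in~$x_3$. Then we apply~\eqref{equation:convolution} to
$f_{23} + f_{24} = f_{12}$, and afterwards to $f_{12} + f_{13} + f_{14} = 1$.
With $x_4 = 0$, this gives
\[
 d_{2110} = 29! \, [q^2 h_2^2 h_3^2] \Res_{x_1} \Res_{x_2} \Res_{x_3}
 e^{H + x_1} \prod_{i<j} \Phi_{ij}(x_i - x_j).
\]
Substitute $x_3 = h_4 - h_3$, $x_2 = z + h_4 - h_2$ and $x_1 = y + h_4$, where
$h_4, z, y$ are new variables, and use homogeneity again. With
$L = h_2 + h_3 + h_4$, the number $d_{2110}$ is the coefficient of
$q^2 h_2^2 h_3^2 h_4^2 z^{-1}$ in
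\[
 (1 + q + L)^{29} \,
 \frac{z^2 \, \psi(1) \psi(1 - z) \, \chi(1 - z + h_2) \chi(1 + h_3) \chi(1 + h_4)}
      {(z - h_2)^3 (z + h_3)^3 (z + h_4)^3},
\]
expanded first in $q$ and the~$h_i$.

In both cases we have $d_\kappa = \sum_e \binom{29}{e} t_e$, where $t_e$ is the
same coefficient with $(1+q)^{29-e} L^e$ in place of $(1 + q + L)^{29}$. The
nonzero values are:
\[
\begin{array}{c|r|r||c|r}
 e & t_e \text{ for } 2110 & t_e \text{ for } 2200 & e & t_e \text{ for } 2200 \\ \hline
 0 & 8\,319\,428\,352 & 349\,728\,516 & 7 & 16\,292\,538 \\
 1 & -3\,818\,921\,985 & -280\,667\,916 & 8 & -15\,627\,762 \\
 2 & 1\,526\,657\,625 & 205\,002\,900 & 9 & 10\,097\,622 \\
 3 & -510\,683\,076 & -131\,401\,764 & 10 & -4\,643\,082 \\
 4 & 134\,125\,470 & 68\,294\,412 & 11 & 1\,411\,344 \\
 5 & -24\,601\,320 & -21\,857\,796 & 12 & -217\,404 \\
 6 & 2\,366\,280 & -5\,626\,476 & &
\end{array}
\]
Hence $d_{2200} = -25\,554\,460\,932$ and $d_{2110} = 39\,472\,333\,803$. The sum
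of the four terms is $466\,548\,012$.
\end{proof}

\begin{remark}
We can compare Theorem~\ref{theorem:formula} with known cases. For the trifocal
variety only $\kappa = (3,1,0)$ contributes, and it gives
\[
 [h^2 z^2] \, \frac{(1+h)^{18} (1-z)^3}{(1 - z + h)^9} = 3213 - 4536 + 1620 = 297,
\]
as in~\cite{AO}. For four projections $\p^3 \dashrightarrow \p^1$ we have
$\delta = 2$, $d_{2200} = 400$ and $d_{2110} = -344$. We recover the degree~$28$
of the four-view problem for radial cameras~\cite{Hr}.
\end{remark}

\section{The number of calibrated solutions}
\label{calibrated}

For fixed rotations~$R_i$, the tensor of the cameras $[R_i\,|\,t_i]$ is linear in
the translations~$t_i$. We thus get a family of linear subspaces, parametrized by
copies of $\SO(3) \cong \PGL(2)$. We compactify each copy by~$\p^3$ and blow up
until the family extends to a vector bundle. For a single copy of the group, this
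technique was used by Aluffi and Faber~\cite{AF} for orbits of binary forms, and
by Gallet and Schicho~\cite{GS}, together with localization, for orbits in
Grassmannians.

We recall three facts of intersection theory (see
\cite[Sections~3.1, 4.2 and~15.3]{Fu}). First, if $\mcal{S}$ is a subbundle of a
trivial bundle on a smooth projective variety, and $\p(\mcal{S})$ maps
birationally onto~$X$, then
\begin{equation}
\label{equation:segre}
 \deg X = \int 1/c(\mcal{S}).
\end{equation}
Second, let $E$ be a smooth divisor with local equation~$\xi$, let $\mcal{K}$ be
a vector bundle, and let $\mcal{G} \subseteq \mcal{K}|_E$ be a subbundle with
Chern roots~$g_j$. The \emph{modification} $\mcal{K}'$ of~$\mcal{K}$
along~$\mcal{G}$ is generated by the sections $s/\xi$, where $s$ is a section
of~$\mcal{K}$ with $s|_E \in \mcal{G}$. It satisfies
\begin{equation}
\label{equation:modification}
 c(\mcal{K}') = c(\mcal{K}) \prod_j \frac{1 + g_j + E}{1 + g_j}.
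\end{equation}
Here, and below, terms divisible by~$E$ are read as classes pushed forward
from~$E$. Third, let $E$ be the exceptional divisor over a smooth center~$Z$
whose normal bundle has Chern roots $n_1, n_2, n_3$. For a power series~$F$ with
coefficients in the cohomology of~$Z$,
\begin{equation}
\label{equation:blowup}
 \int \bigl( F(E) - F(0) \bigr) = - \int_Z \Res_\zeta
 \frac{F(-\zeta)}{\zeta (\zeta + n_1)(\zeta + n_2)(\zeta + n_3)}.
\end{equation}

Let $W_0, W_1, \dotsc$ be copies of~$\C^2$, and identify $V_i$ with $\Sym^2 W_i$
and $U$ with $V_0 \oplus \C$. For $p_i \in \p \Hom(W_0, W_i) = \p^3$ we set
$R_i = \Sym^2 p_i$. If $p_i$ is invertible, then $R_i / \det p_i$ is a rotation,
and every rotation arises exactly once. Otherwise, $R_i$ has rank one. We write
$x_i$ for twice the hyperplane class of the $i$-th copy of~$\p^3$.

\begin{lemma}
\label{lemma:center}
Let $Z \subseteq \p^3 \times \p^3$ be the locus where $p_1$ and $p_2$ have a
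common kernel line~$\ell$. Define on~$Z$ the classes
\[
 w = c_1 \Hom(\ell, W_0/\ell), \qquad a_i = c_1 \Hom(\im p_i, W_i / \im p_i).
\]
\begin{itemize}
 \item[(1)] We have $x_i|_Z = w + a_i$, and the normal bundle of~$Z$ has Chern
 roots $w$, $w + a_1$ and $w + a_2$.
 \item[(2)] Near any point of the exceptional divisor $E = \{\xi = 0\}$ of the
 blowup of~$Z$, there is a frame $e_1, e_2$ of~$W_0$ such that
 $p_i e_1 = \xi v_i$ and $p_i e_2 = b_i$, with $v_i$ and $b_i$ regular. Moreover,
 \[
  u_i = b_i^2 \qquad \text{and} \qquad
  \sigma_{12} = v_1 b_1 \otimes u_2 - u_1 \otimes v_2 b_2
 \]
 vanish nowhere on~$E$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) On $Z \cong (\p^1)^3$, the map $p_i$ identifies $\mcal{O}(1)$ with
$\Hom(\im p_i, W_0/\ell)$, so $x_i = w + a_i$. The locus~$Z$ is the isomorphic
image of the zero scheme in $\p(W_0) \times \p^3 \times \p^3$ of the section
$(p_1|_\ell, p_2|_\ell)$. This is a section of a bundle with Chern roots
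$w, w + a_1, w, w + a_2$. The normal bundle is its quotient by the tangent bundle
of~$\p(W_0)$, whose class is~$w$.

(2) Take $e_2 \notin \ell$, and a coordinate on~$W_1$ that is nonzero on~$b_1$.
Choose $e_1$ so that this coordinate of $p_1 e_1$ vanishes identically. The other
three coordinates of $(p_1 e_1, p_2 e_1)$ are local equations for~$Z$. Hence
$(v_1, v_2)$ is regular and nonzero along~$E$, and it is not a multiple of
$(b_1, b_2)$. The last condition is equivalent to $\sigma_{12} \neq 0$.
\end{proof}

\begin{proposition}
\label{proposition:trifocal}
The variety $\Xc_3$ has degree $4912$.
\end{proposition}
\begin{proof}
Number the cameras so that the profile is $(1,1,2)$, and take $A_3 = [I\,|\,0]$.
The tensor is then $t_1 \otimes R_2 - R_1 \otimes t_2$, which defines a map
\[
 \beta \colon V_1(-x_2) \oplus V_2(-x_1) \longrightarrow
 \Hom(V_0, V_1 \otimes V_2) \otimes \mcal{O}
\]
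on $\p^3 \times \p^3$. A nonzero vector in its kernel forces $R_1$ and $R_2$ to
have rank one and the same kernel. So $\beta$ is fiberwise injective outside~$Z$.

We blow up~$Z$. Along~$E$, the map $\beta(t_1, t_2)$ kills $e_1^2$ and $e_1 e_2$,
and it sends $e_2^2$ to $t_1 \otimes u_2 - u_1 \otimes t_2$. So the kernel
of~$\beta|_E$ is the line spanned by $(u_1, u_2)$, whose class is~$-\lambda$ with
$\lambda = w + a_1 + a_2$. The map $\beta(u_1, u_2)/\xi$ sends $e_1 e_2$ to
$-\sigma_{12} \neq 0$, so it is not in the image of~$\beta|_E$. Therefore $\beta$
embeds the modification~$\mcal{S}$ along this line as a subbundle.

Over the locus where $p_1$ and $p_2$ are invertible, $\p(\mcal{S})$ parametrizes
the calibrated configurations whose centers do not all coincide. By
Lemma~\ref{lemma:injective} it maps birationally onto~$\Xc_3$.
By~\eqref{equation:modification},
\[
 \frac{1}{c(\mcal{S})} = \frac{1 - \lambda}{(1 - \lambda + E)(1 - x_1)^3 (1 - x_2)^3}.
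\]
The value at $E = 0$ has integral $(10 \cdot 8)^2 = 6400$. We evaluate the
residue in~\eqref{equation:blowup} through the only other pole,
$\zeta = 1 - \lambda$. Since $w^2 = a_i^2 = 0$ and $\int_Z w a_1 a_2 = 8$, the
correction is
\[
 -8 \, [w a_1 a_2] \,
 \frac{1}{(1 - w - a_1)^3 (1 - w - a_2)^3 (1 - a_1)(1 - a_2)(1 - a_1 - a_2)}
 = -8 \cdot 186.
\]
By~\eqref{equation:segre}, the degree is $6400 - 1488 = 4912$.
\end{proof}

For four cameras it is more convenient not to fix any of the rotations. Let $Y$
be the GIT quotient of~$(\p^3)^4$ by $\PGL(W_0)$, for a polarization proportional
to $(2,2,2,3)$. By the Hilbert--Mumford criterion, semistable points are stable.
They are the points such that, for every line $\ell \subseteq W_0$, the set
$\{i : p_i \ell = 0\}$ has at most one element or is a pair in $\{1,2,3\}$. At
such a point either some $p_i$ is invertible or there are three distinct kernels,
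so the stabilizer is trivial. Hence $Y$ is smooth and projective of
dimension~$9$.

The classes~$x_i$ descend to~$Y$, and $V_0$ descends to a bundle~$\mcal{V}$ with
Chern roots $0, \pm w$. The loci $Z_{12}$, $Z_{13}$ and $Z_{23}$, where two maps
have a common kernel, are disjoint. Lemma~\ref{lemma:center} applies to each of
them, since the identifications in part~(1) are equivariant. Let $\widetilde Y$
be the blowup of~$Y$ along these loci, with exceptional divisors~$E_{jk}$. We set
\[
 x = x_1 + x_2 + x_3 + x_4, \qquad
 \Lambda_i = \mcal{O}\Bigl( x_i - x + \sum_{j,k \neq i} E_{jk} \Bigr).
\]

\begin{proposition}
\label{proposition:bundle}
On $\widetilde Y$ there is an exact sequence of vector bundles
\[
 0 \longrightarrow \mcal{K} \longrightarrow \bigoplus_{i=1}^4 V_i \otimes \Lambda_i
 \longrightarrow \mcal{S} \longrightarrow 0,
\]
where $\mcal{S}$ is a subbundle of rank~$9$ of the trivial bundle with fiber
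$V_1 \otimes \dotsb \otimes V_4$, and $\p(\mcal{S})$ maps birationally
onto~$\Xc_4$. The bundle~$\mcal{K}$ is the modification of~$\mcal{V}(-x)$, on
each~$E_{jk}$, along the subbundle $(\ell \cdot W_0)(-x)$.
\end{proposition}
\begin{proof}
Let $\omega$ span $\bigwedge^3 V_0 \subseteq V_0^{\otimes 3}$, and let
$\tau_i = (\bigotimes_{j \neq i} R_j)(\omega)$. Expanding determinants along the
last column, we write the quadrifocal tensor as
\[
 \beta(t) = \sum_i (-1)^i \, t_i \otimes \tau_i,
\]
with the factors put in their natural order (compare~\cite{SW}).

Consider a point outside the~$Z_{jk}$. There, any three of the maps~$R_i$ have
joint rank~$3$, because the evaluations of binary quadrics at three distinct
points are independent. In the same way, any two have joint rank at least~$2$.
By~\eqref{equation:rado}, we have $\beta(t) = 0$ if and only if the matrices
$[R_i\,|\,t_i]$ have joint rank~$3$, that is, if and only if $t$ lies in the
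image of $(R_1, \dotsc, R_4)$. So $\beta$ has rank~$9$ and
kernel~$\mcal{V}(-x)$.

By symmetry, it remains to consider a point of~$E_{12}$. We use the frame of
Lemma~\ref{lemma:center}. For $i = 3, 4$ we put $v_i = p_i e_1$, $b_i = p_i e_2$
and $u_i = v_i^2$. By stability, $v_3$ and $v_4$ are nonzero and $(b_3, b_4)$ is
not a multiple of $(v_3, v_4)$. Hence
$\sigma_{34} = u_3 \otimes v_4 b_4 - v_3 b_3 \otimes u_4$ is nonzero. Taking
$\omega = e_1^2 \wedge e_1 e_2 \wedge e_2^2$, we find along~$E_{12}$
\[
 \tau_1 = \pm u_2 \otimes \sigma_{34}, \quad
 \tau_2 = \pm u_1 \otimes \sigma_{34}, \quad
 \tau_3/\xi = \pm \sigma_{12} \otimes u_4, \quad
 \tau_4/\xi = \pm \sigma_{12} \otimes u_3.
\]
Thus $\beta$ extends to $\bigoplus V_i \otimes \Lambda_i$, and its image at our
point is
\[
 C_{12} \otimes \sigma_{34} + \sigma_{12} \otimes C_{34},
 \qquad \text{where } C_{ij} = V_i \otimes u_j + u_i \otimes V_j.
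\]
The space $C_{ij}$ has dimension~$5$ and contains~$\sigma_{ij}$. The two summands
therefore meet in a line, and the rank is again~$9$. So the image~$\mcal{S}$ and
the kernel~$\mcal{K}$ of~$\beta$ are subbundles.

Near our point, the map $\mcal{V}(-x) \to \mcal{K}$ is
$(R_1, R_2, \xi R_3, \xi R_4)$. It sends $e_1^2/\xi$, $e_1 e_2/\xi$ and $e_2^2$
to regular sections, whose values along~$E_{12}$ are
\[
 (0, 0, v_3^2, v_4^2), \qquad (v_1 b_1, v_2 b_2, v_3 b_3, v_4 b_4), \qquad
 (u_1, u_2, 0, 0).
\]
These are linearly independent, so they form a basis of the fiber of~$\mcal{K}$.
Birationality follows from Lemma~\ref{lemma:injective}, as for three cameras.
\end{proof}

\begin{proposition}
\label{proposition:calibrated}
The variety $\Xc_4$ has dimension~$17$ and degree $69\,916\,160$.
\end{proposition}
\begin{proof}
The dimension is that of~$\p(\mcal{S})$. Put $\theta = 1 - x$ and $E = E_{12}$.
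The Chern roots of $\ell \cdot W_0$ are $-w$ and~$0$. The three exceptional
divisors are disjoint and play symmetric roles. So
Proposition~\ref{proposition:bundle}, together with~\eqref{equation:segre}
and~\eqref{equation:modification}, gives
\begin{equation}
\label{equation:total}
 \deg \Xc_4 = \int_Y F(0) + 3 \int_{\widetilde Y} \bigl( F(E) - F(0) \bigr),
\end{equation}
where
\[
 F(E) = \frac{(\theta + w)(\theta + E)(\theta - w + E)}
 {(\theta + x_1)^3 (\theta + x_2)^3 (\theta + x_3 + E)^3 (\theta + x_4 + E)^3}.
\]
We compute the two integrals in the next two lemmas. We write $\varsigma_k$ for
the $k$-th elementary symmetric polynomial, and we abbreviate
\[
 \langle c_0, \dotsc, c_4 \rangle = \sum_{k=0}^4 (-1)^k \frac{17!}{(13+k)!} \, c_k
 = 57120 c_0 - 4080 c_1 + 272 c_2 - 17 c_3 + c_4.
\]

\begin{lemma}
We have $\int_Y F(0) = 83\,670\,272$.
\end{lemma}
\begin{proof}
We use the residue formula of Jeffrey and Kirwan \cite[Section~8]{JK} in rank
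one. Suppose that $\PGL(2)$ acts freely on the semistable locus of a smooth
polarized projective variety. Then the integral of an equivariant class~$f$ over
the quotient is
\[
 \gamma \, \Res_w \, w^2 \sum_{C} \int_C \frac{f}{e(N_C)}.
\]
Here $C$ runs over the fixed components of the maximal torus on which the
polarization has positive weight, $e(N_C)$ is the equivariant Euler class of the
normal bundle, and $\gamma$ is a universal constant.

On the $i$-th copy of~$\p^3$ we have the relation $(x_i^2 - w^2)^2 = 0$. There
are two fixed lines, indexed by $\varepsilon_i = \pm 1$, and each contributes
\[
 \Res_{x_i = \varepsilon_i w} \frac{8 f}{(x_i^2 - w^2)^2}
 = \frac{2}{w^3} \, (w \partial_i - \varepsilon_i) f \, \Big|_{x_i = \varepsilon_i w},
 \qquad \partial_i = \partial / \partial x_i.
\]
To find~$\gamma$, take two copies of~$\p^3$ with polarization proportional to
$(1,2)$. The quotient is~$\p^3$, and $x_1^3$ has integral~$8$. The formula gives
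$-16\gamma$, so $\gamma = -1/2$. Therefore
\[
 \int_Y F(0) = -8 \sum_{\varepsilon} I_\varepsilon, \qquad
 I_\varepsilon = [w^9] \, \prod_{i=1}^4 (w \partial_i - \varepsilon_i) F(0)
 \, \Big|_{x_i = \varepsilon_i w},
\]
where the sum is over the signs with
$2\varepsilon_1 + 2\varepsilon_2 + 2\varepsilon_3 + 3\varepsilon_4 > 0$. The
number $I_\varepsilon$ is symmetric in the signs, and replacing $w$ by~$-w$ shows
that $I_{-\varepsilon} = -I_\varepsilon$. So it vanishes when exactly two signs
are positive, and the sum equals $I_{++++} + 4 I_{+++-}$.

Now treat $\theta$ as an independent variable. Then $\partial_i$ is replaced by
$\partial_i - \partial_\theta$, and the new $\partial_i$ multiplies $F(0)$ by
$-3/(\theta + x_i)$. After setting $x_i = \varepsilon_i w$, all functions
involved are homogeneous of degree~$-9$ in $w$ and
$v = \theta + \sum \varepsilon_i w$, and we evaluate them at $v = 1$. The
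operator $(-w \partial_\theta)^{4-k}$ sends $w^{5+k} v^{-14-k}$ to
$\frac{17!}{(13+k)!} w^9 v^{-18}$. Hence
$I_\varepsilon = \langle c_0, \dotsc, c_4 \rangle$, where
\[
 c_k = [w^{5+k}] \; F(0) \cdot \varsigma_k \Bigl( \varepsilon_i +
 \frac{3w}{\theta + x_i}, \ i = 1, \dotsc, 4 \Bigr)
\]
is taken at $x_i = \varepsilon_i w$ and $\theta = 1 - \sum \varepsilon_i w$.
Expanding these rational functions of~$w$, we get
\begin{align*}
 I_{++++} &= \langle 154440, \, 6722352, \, 110842992, \, 819425160, \,
 2288739240 \rangle = -97\,778\,016, \\
 I_{+++-} &= \langle 8016, \, 219648, \, 2310120, \, 11115516, \,
 20730860 \rangle = 21\,829\,808.
\end{align*}
The statement follows.
\end{proof}

\begin{lemma}
We have $\int_{\widetilde Y} \bigl( F(E) - F(0) \bigr) = -4\,584\,704$.
\end{lemma}
\begin{proof}
The lines $\im p_1$, $\im p_2$, $p_3 \ell$ and $p_4 \ell$ define a map
$Z_{12} \to (\p^1)^4$. Let $a_1, \dotsc, a_4$ be the classes of the tangent
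bundles of the factors, so that $a_i^2 = 0$ and $\int a_1 a_2 a_3 a_4 = 16$.
Consider the bundle
\[
 \mcal{N} = \bigl( \Hom(p_3 \ell, W_3) \oplus \Hom(p_4 \ell, W_4) \bigr) / \mcal{O}
\]
on~$(\p^1)^4$, where $\mcal{O}$ is spanned by the pair of inclusions. Its Chern
roots are $0, a_3, a_4$. The maps $\phi \mapsto p_i \phi \, (p_i|_\ell)^{-1}$
induce a map $\Hom(\ell, W_0/\ell) \to \mcal{N}$, which is injective because
$p_3$ and $p_4$ have no common kernel. In the frame used above, its image records
$(b_3, b_4)$ modulo $(v_3, v_4)$ and up to scalars. This is the same as the pair
$(p_3, p_4)$ up to the stabilizer of~$\ell$. So $Z_{12} = \p(\mcal{N})$, with
hyperplane class $\eta = -w$, and integration along the fibers sends $f(\eta)$ to
$\Res_\eta f(\eta) / \bigl(\eta (\eta + a_3)(\eta + a_4)\bigr)$.

By Lemma~\ref{lemma:center} we have $x_i = a_i - \eta$ for $i = 1,2$. For
$i = 3,4$, the map $p_i$ identifies $\mcal{O}(1)$ with $\Hom(p_i \ell, \ell)$, so
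$x_i = a_i + \eta$. In particular, $\theta = 1 - \sum a_i$. We substitute
$\zeta = \eta + \eta'$ in~\eqref{equation:blowup}. Our integral becomes $-16$
times the coefficient of $a_1 a_2 a_3 a_4$ in
\[
 \Res_\eta \Res_{\eta'}
 \frac{(\theta - \eta)(\theta - \eta')(\theta - \eta - \eta')}
 {\eta \eta' (\eta + \eta')
  \prod_{i=1}^2 (\theta + a_i - \eta)^3 (\eta' + a_i)
  \prod_{i=3}^4 (\theta + a_i - \eta')^3 (\eta + a_i)},
\]
where $1/(\eta + \eta')$ is expanded in powers of~$\eta/\eta'$.

This double residue is homogeneous of degree~$-14$ in $\theta$ and the~$a_i$. So
a squarefree monomial of degree~$k$ in the~$a_i$ comes with the factor
$\theta^{-14-k}$, and in this factor the complementary monomial has coefficient
$17!/(13+k)!$. Therefore the integral is $-16 \langle c_0, \dotsc, c_4 \rangle$,
with
\[
 c_k = \Res_\eta \Res_{\eta'} \Bigl( \frac{1}{\eta + \eta'} - 1 \Bigr)
 \frac{\varsigma_k(\mu, \mu, \mu', \mu')}{\eta^3 \eta'^3 (1 - \eta)^5 (1 - \eta')^5},
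\]
where $\mu = \frac{3}{1 - \eta} + \frac{1}{\eta'}$ and
$\mu' = \frac{3}{1 - \eta'} + \frac{1}{\eta}$. These are finite sums of products
of binomial coefficients; for example,
$c_0 = 15 \cdot 35 - 5 \cdot 70 + 126 - 15^2 = 76$. Altogether we find
\[
 -16 \, \langle 76, \, 1988, \, 20116, \, 92976, \, 165504 \rangle
 = -16 \cdot 286\,544. \qedhere
\]
\end{proof}

By~\eqref{equation:total}, the degree is
$83\,670\,272 - 3 \cdot 4\,584\,704 = 69\,916\,160$.
\end{proof}

It remains to pass from tensors back to cameras. By~\eqref{equation:rado}, the
quadrifocal tensor of four cameras vanishes exactly when all their centers
coincide. Such configurations are compatible with every correspondence, and we
discard them. By Propositions~\ref{proposition:finite}
and~\ref{proposition:bundle}, both quadrifocal varieties contain a dense open set
in which every point comes from exactly one of the remaining configurations.
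Applying Proposition~\ref{proposition:slice} to these open sets, and using
Propositions~\ref{proposition:quadrifocal} and~\ref{proposition:calibrated}, we
get:

\begin{theorem}
\label{theorem:count}
Consider configurations of four cameras $\p^3 \dashrightarrow \p^2$ whose centers
do not all coincide.
\begin{itemize}
 \item[(1)] Up to projective transformations of~$\p^3$, the number of
 configurations compatible with $29$ general quadruples of lines is
 \[
  \deg X_{(1,1,1,1)} = 466\,548\,012.
 \]
 \item[(2)] Up to similarities, the number of calibrated configurations
 compatible with $17$ general quadruples of lines is
 \[
  \deg \Xc_4 = 69\,916\,160.
 \]
\end{itemize}
\end{theorem}

\end{document}
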